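# When Conditional Independence Is Pointwise Testable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sutherland recently proved that no conditional independence test with pointwise asymptotic level is consistent against all alternatives, even among bounded densities. Consistent tests do exist when the conditioning variable is discrete, when one conditional law is known, or under smoothness assumptions.

We find the exact boundary. Under an arbitrary model for the law of $(X,Z)$, the hypothesis $X\perp Y\mid Z$ is pointwise testable if and only if one number, the residual variance of $X$ given $Z$, admits a shrinking confidence interval. In every other model, Sutherland's impossibility inequality holds. We assume no densities and no dominating measure. For models closed under countable mixtures, pointwise level turns out to be no easier to achieve than finite-sample level.

We also strengthen the impossibility itself. Among Euclidean densities, a test with pointwise level has nearly trivial power against *every* small contamination of a generic null. Finally, we extend the characterization to models constraining both $(X,Z)$ and $(Y,Z)$ under a finite-information condition, and show that this condition cannot be dropped.

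## 1 Introduction

We observe i.i.d. copies of $(X,Y,Z)$, with values in a product $\mathcal V=\mathcal X\times\mathcal Y\times\mathcal Z$ of standard Borel spaces, and wish to test
$$H_0: X\perp Y\mid Z .$$
It is now known that this cannot be done without assumptions. Our aim is to say which assumptions suffice. To avoid trivialities, $\mathcal Y$ has at least two points.

We begin with terminology. A *test* is a measurable map $\psi_n:\mathcal V^n\to[0,1]$, and its rejection probability under $P$ is $P^n\psi_n=\int\psi_n\,dP^n$. Over a null class $\mathcal P$, a sequence $\psi=(\psi_n)$ has

- *finite-sample level* $\alpha$ if $P^n\psi_n\le\alpha$ for all $n$ and all $P\in\mathcal P$;
- *uniformly asymptotic level* $\alpha$ if $\limsup_n\sup_{P\in\mathcal P}P^n\psi_n\le\alpha$;
- *pointwise asymptotic level* $\alpha$ if $\limsup_nP^n\psi_n\le\alpha$ for each $P\in\mathcal P$.

It is *strongly consistent* if $\psi_n\to0$ almost surely under each null and $\psi_n\to1$ almost surely under each alternative. Its worst-case power over a class $\mathcal Q$ of alternatives is
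$$\rho(\psi,\mathcal Q)=\inf_{Q\in\mathcal Q}\limsup_{n\to\infty}Q^n\psi_n,\qquad\text{with }\inf\emptyset=1 .$$

### 1.1 Finite-sample or uniform level

Shah and Peters (2020) showed that a test with uniformly asymptotic level over all Lebesgue densities has trivial power against each alternative. Neykov et al. (2021) and Kim et al. (2022) proved further results of this kind.

Three kinds of assumption are known to restore testability. One can take $Z$ to be discrete (see Sutherland, 2026, Appendix A). One can assume that the law of $X$ given $Z$ is known (Candès et al., 2018). Or one can assume that the conditional laws vary regularly in $z$ (Neykov et al., 2021; Györfi et al., 2023), and Boeken et al. (2026) show that regularity of one of the two conditional laws is enough.

Each of these can be phrased as an assumption on the law of $(X,Z)$ alone. We therefore call any set $\mathcal M$ of laws on $\mathcal X\times\mathcal Z$ a *model*. We write $\mathcal P(\mathcal M)$ and $\mathcal Q(\mathcal M)$ for the conditionally independent and conditionally dependent laws on $\mathcal V$ whose $(X,Z)$ marginal is in $\mathcal M$.

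### 1.2 Pointwise level

Boeken et al. (2026) ruled out pointwise-consistent finite-precision tests over all Borel laws when $\mathcal Z$ has no isolated points. The strongest negative result we know of is the following.

**Theorem 1.1** (Sutherland, 2026, Theorem 3.1). *Let $X,Y,Z$ be Euclidean, each of positive dimension, with total dimension $s$. Let $M\in(0,\infty]$ and $L\in((2M)^{-s},\infty]$. Let $\mathcal P_{M,L}$ and $\mathcal Q_{M,L}$ be the nulls and alternatives supported in $(-M,M)^s$ with density at most $L$. For every $\psi$, some $P_*\in\mathcal P_{M,L}$ has $\limsup_nP_*^n\psi_n\ge\rho(\psi,\mathcal Q_{M,L})$.*

Her Theorem 7.2 adds that $P_*$ can have a continuous density and a uniformly continuous conditional law, with $C^\infty$ alternatives.

There are also general criteria for testability. Those of Le Cam and Schwartz (1960) and, for a fixed sample size, Larsson et al. (2026) apply to arbitrary hypotheses but are abstract. The more concrete criteria of Dembo and Peres (1994) and Ermakov (2017) are necessary only under integrability or compactness conditions. The criterion of Boeken et al. (2026) concerns finite-precision tests.

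We give a statistical criterion that holds in every model. Enumerate a countable algebra $A_1,A_2,\dots$ generating the Borel sets of $\mathcal X$. For a law $\mu$ of $(X,Z)$, put $f_j^\mu(z)=\mu(X\in A_j\mid Z=z)$, and define the *residual variance*
$$R(\mu)=\sum_{j\ge1}2^{-j}\,\mathbb E_\mu\big(1_{A_j}(X)-f^\mu_j(Z)\big)^2 .$$
For binary $X$, this is a constant multiple of $\mathbb E\operatorname{Var}(X\mid Z)$.

**Theorem 1.2.** *For every model $\mathcal M$, exactly one of the following holds.*

*(a) There are confidence intervals which, almost surely under each $\mu\in\mathcal M$, shrink to length zero and eventually contain $R(\mu)$. In this case there is a strongly consistent test of $\mathcal P(\mathcal M)$ against $\mathcal Q(\mathcal M)$.*

*(b) There are no such intervals. In this case, for every $\psi$, some $P_*\in\mathcal P(\mathcal M)$ has $\limsup_nP_*^n\psi_n\ge\rho(\psi,\mathcal Q(\mathcal M))$.*

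This is part of Theorem 3.3, which also implies Theorem 1.1. The excess of a predictor's risk over $R(\mu)$ is its squared distance from $(f_j^\mu)_j$. Thus any valid, consistent test of conditional independence implicitly supplies a vanishing error bar for the law of $X$ given $Z$.

The idea of the proof is to let $Y$ be a noisy reading of the regression function of $X$ on $Z$. This gives a null. If the regression functions oscillate ever faster, these nulls converge to an alternative. A good test must therefore sort the model into countably many pieces, on each of which such oscillation is impossible, and $R$ can be bounded from below on each piece.

The criterion has several concrete consequences. For models closed under countable mixtures, a consistent test with pointwise level exists only if one with finite-sample level does (Theorem 6.1). A Banach-space smoothness assumption suffices exactly when the space embeds compactly in $L^2$ (Corollary 6.2). A related argument shows that, on unbounded domains, the null in Theorem 1.1 can have a real-analytic density (Theorem 7.1).

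Our second theorem strengthens the conclusion of Theorem 1.1 for $L=\infty$, replacing the infimum over alternatives by a supremum over all directions of contamination. Let $G\subseteq\mathbb R^s$ be a product of nonempty open intervals, bounded or not. Let $\mathcal E_G$ be the absolutely continuous laws concentrated on $G$, and $\mathcal P_G$ the nulls among them.

**Theorem 1.3.** *For every $\psi$, all $P$ in a comeagre subset of the complete metric space $(\mathcal P_G,\mathrm{TV})$ satisfy*
$$\lim_{w\searrow0}\ \limsup_{n\to\infty}\ \sup_{Q\in\mathcal E_G}\big((1-w)P+wQ\big)^n\psi_n=\limsup_{n\to\infty}P^n\psi_n .$$

Suppose $\psi$ has pointwise level $\alpha$, and take such a $P$ and any $\varepsilon>0$. Then there are $w>0$ and $N$ such that *every* $w$-contamination of $P$ is rejected with probability at most $\alpha+\varepsilon$ at every $n\ge N$.

*Paper outline.* Section 2 builds tests from confidence bounds. Sections 3–5 state and prove the full characterization, along with its finite-sample counterpart. Section 6 treats models closed under mixing and recovers Theorem 1.1. Section 7 gives the analytic null, and Section 8 proves Theorem 1.3. Section 9 considers assumptions on both marginals.

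## 2 Proof of the positive result

Comparing prediction risks with and without $Y$ is a familiar approach (e.g. Williamson et al., 2023; Györfi et al., 2023). Upper bounds on an optimal risk are easy, whereas lower bounds are hard (Müller et al., 2025). We use only the easy bound here.

For a law $P$ on $\mathcal V$, define $R'(P)$ like $R$, but conditioning on $(Y,Z)$. Then
$$R(P_{XZ})-R'(P)=\sum_j2^{-j}\,\mathbb E_P\big(P(X\in A_j\mid Y,Z)-P(X\in A_j\mid Z)\big)^2 ,\tag{1}$$
which vanishes exactly when $X\perp Y\mid Z$. Both $R$ and $R'$ are infima of expectations of $[0,1]$-valued losses, so both are 1-Lipschitz in total variation. In particular, the null is closed in total variation, as shown by Lauritzen (2024).

**Lemma 2.1.** *For each $\beta\in(0,1)$ there are statistics $\hat U_n$ such that, under every law $P$, $\hat U_n\to R'(P)$ almost surely and $P^n(\hat U_n<R'(P))\le\beta/n^2$.*

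*Proof.* Fix a countable generating algebra on $\mathcal Y\times\mathcal Z$. Consider the sequences $(g_j)$ of simple functions over this algebra, with values in $\mathbb Q\cap[0,1]$, of which all but finitely many are zero. There are countably many such sequences. Enumerate their losses $\sum_j2^{-j}(1_{A_j}(x)-g_j(y,z))^2$ as $\ell_1,\ell_2,\dots$. By density of simple functions, $R'(P)=\inf_lP\ell_l$ for every $P$.

With $\hat P_n$ the empirical law, put
$$\hat U_n=\min_{l\le n}\hat P_n\ell_l+\epsilon_n,\qquad \epsilon_n^2=\frac{\log(2n^3/\beta)}{2n}.$$
By Hoeffding's inequality, with probability at least $1-\beta/n^2$ we have $R'(P)\le\hat U_n\le\min_{l\le n}P\ell_l+2\epsilon_n$. The Borel–Cantelli lemma gives the convergence. ∎

**Proposition 2.2.** *Let $\hat L_n$ be statistics of $(X_i,Z_i)_{i\le n}$, and let $\psi_n=1\{\hat U_n<\hat L_n\}$. Under a null $P$, rejection implies $\hat L_n>R(P_{XZ})$ or $\hat U_n<R'(P)$. Under an alternative $Q$, if $\hat L_n\to R(Q_{XZ})$ in probability or almost surely, then $\psi_n\to1$ in the same sense.*

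*Proof.* By (1), $R'=R$ at nulls and $R'<R$ at alternatives. Apply Lemma 2.1. ∎

## 3 Setup and main result

A *probe* on a sample space is a measurable $[0,1]$-valued function $h$ of finitely many observations, say $m$ of them. We write $\mu[h]=\mu^mh$. For a countable set $H$ of probes, $\mu_i\to_H\mu$ means that $\mu_i[h]\to\mu[h]$ for every $h\in H$.

In the next two definitions, $\mathcal M$ is a set of laws on any sample space, and $F$ maps $\mathcal M$ to a compact metric space $(\Theta,d)$.

**Definition 3.1.** $F$ is *certifiable* on $\mathcal M$ if there are statistics $\hat F_n\in\Theta$ and $\hat r_n\ge0$ such that, almost surely under each $\mu\in\mathcal M$, we have $\hat r_n\to0$, and $d(\hat F_n,F(\mu))\le\hat r_n$ for all large $n$. It is *honestly certifiable* if, for each $\beta>0$, they can also be chosen so that $\mu^n\big(d(\hat F_n,F(\mu))>\hat r_n\big)\le\beta$ for all $n$ and all $\mu\in\mathcal M$.

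**Definition 3.2.** $F$ is *piecewise continuous* on $\mathcal M$ if there are a countable set $H$ of probes and a cover $\mathcal M=\bigcup_{k\ge1}\mathcal M_k$ such that, for each $k$,
$$\mu_i\in\mathcal M_k,\quad\mu\in\mathcal M,\quad\mu_i\to_H\mu\quad\Longrightarrow\quad F(\mu_i)\to F(\mu).\tag{2}$$
It is *probe-continuous* if we can take $\mathcal M_1=\mathcal M$.

The negative result needs only a very simple family of laws for $Y$. Fix any law $\lambda$ on $\mathcal Y$ and any measurable $a:\mathcal Y\to[-1,1]$ with $\lambda a=0<\lambda a^2$. For measurable $u:\mathcal X\times\mathcal Z\to[-1,1]$, define the *tilted law*
$$S_{\mu,u}(dx,dy,dz)=\big(1+u(x,z)a(y)\big)\,\mu(dx,dz)\,\lambda(dy).$$
Its $(X,Z)$ marginal is $\mu$. It is a null exactly when $u$ agrees $\mu$-almost everywhere with a function of $z$. Let $\mathcal P^\circ(\mathcal M)$ and $\mathcal Q^\circ(\mathcal M)$ be the tilted nulls and alternatives with $\mu\in\mathcal M$.

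**Theorem 3.3.** *For every model $\mathcal M$, the following are equivalent.*

*(i) For some $\alpha<1$, some $\psi$ has pointwise asymptotic level $\alpha$ over $\mathcal P(\mathcal M)$ and $\rho(\psi,\mathcal Q(\mathcal M))>\alpha$.*

*(ii) There is a strongly consistent test of $\mathcal P(\mathcal M)$ against $\mathcal Q(\mathcal M)$.*

*(iii) There are $\alpha<1$ and statistics $\hat L_n$ such that, under each $\mu\in\mathcal M$, $\hat L_n\to R(\mu)$ in probability and $\limsup_n\mu^n(\hat L_n>R(\mu))\le\alpha$.*

*(iv) $R$ is certifiable on $\mathcal M$.*

*(v) $R$ is piecewise continuous on $\mathcal M$.*

*If they fail, then for every $\psi$ some $P_*\in\mathcal P^\circ(\mathcal M)$ has*
$$\limsup_{n\to\infty}P_*^n\psi_n\ge\rho(\psi,\mathcal Q^\circ(\mathcal M)).$$

Theorem 1.2 follows, because $\mathcal Q^\circ(\mathcal M)\subseteq\mathcal Q(\mathcal M)$. Notice that testability does not depend on the space $\mathcal Y$. The analogue for uniform level is as follows.

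**Theorem 3.4.** *For every model $\mathcal M$, the following are equivalent.*

*(i) For some $\alpha<1$, some $\psi$ has uniformly asymptotic level $\alpha$ over $\mathcal P(\mathcal M)$ and $\rho(\psi,\mathcal Q(\mathcal M))>\alpha$.*

*(ii) For every $\alpha>0$, there is a strongly consistent test with finite-sample level $\alpha$.*

*(iii) $R$ is honestly certifiable on $\mathcal M$.*

*(iv) $R$ is probe-continuous on $\mathcal M$.*

## 4 Probes and their limits

We first turn continuity into confidence sets. The rule is to use the first piece that is compatible with the data, in the spirit of Cover (1973) and Dembo and Peres (1994).

**Lemma 4.1.** *A piecewise continuous map is certifiable. A probe-continuous map is honestly certifiable.*

*Proof.* Enumerate $H$ as $h_1,h_2,\dots$, allowing repetitions. Choose $l_n\le n$ tending to infinity so slowly that $h_1,\dots,h_{l_n}$ each have at most $\sqrt n$ arguments. For $l\le l_n$, average $h_l$ over $\lfloor\sqrt n\rfloor$ disjoint blocks of observations and round to a multiple of $1/n$. Call the result $\hat h_l$.

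Given $\beta>0$, Hoeffding's inequality provides a deterministic sequence $\epsilon_n\to0$ such that
$$N_n=\{\mu'\in\mathcal M:\ |\mu'[h_l]-\hat h_l|<\epsilon_n\text{ for all }l\le l_n\}\tag{3}$$
contains the true law with probability at least $1-\beta/n^2$.

Let $\hat k$ be the least $k$ for which $N_n$ meets $\mathcal M_k$. Let $\hat F_n$ be a point of $F(N_n\cap\mathcal M_{\hat k})$, and let $\hat r_n$ be the diameter of that set. If $N_n$ is empty, define them arbitrarily. These are functions of a statistic with finitely many values, so they are measurable.

Fix $\mu\in\mathcal M$. Almost surely $\mu\in N_n$ for all large $n$, and we work on this event. Then any sequence $\mu_n'\in N_n$ satisfies $\mu'_n\to_H\mu$. Let $k^*$ be the least $k$ such that $\mu$ is an $H$-limit of a sequence in $\mathcal M_k$. For $k<k^*$, the set $N_n$ eventually misses $\mathcal M_k$.

Take a sequence in $\mathcal M_{k^*}$ converging to $\mu$. Since (3) consists of finitely many strict inequalities, $N_n$ contains a tail of this sequence whenever it contains $\mu$. Hence, for large $n$, we have $\hat k=k^*$, and by (2) the point $F(\mu)$ lies in the closure of $F(N_n\cap\mathcal M_{k^*})$. This gives coverage. By (2) again, the supremum of $d(F(\mu'),F(\mu))$ over $\mu'\in N_n\cap\mathcal M_{k^*}$ tends to zero, so $\hat r_n\to0$.

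If $\mathcal M_1=\mathcal M$, coverage holds whenever $\mu\in N_n$. ∎

The next lemma is what lets us avoid a dominating measure. The reference laws $\sigma_i$ may be mutually singular, and the set $H$ does not depend on them.

**Lemma 4.2** (Compactness). *For every countable set $H_0$ of probes on a standard Borel space, there is a countable set $H$ of probes with the following property. If $\sigma_i\to_H\sigma$ and $\sup_i\mathrm{KL}(P_i\|\sigma_i)<\infty$, then there is a probability measure $Q$ such that $P_i\to_{H_0}Q$ along a subsequence.*

*Proof.* Fix a countable generating algebra $\mathcal A$. Call a probe *elementary* if it is a rational linear combination of indicators of products of sets in $\mathcal A$. Let $H$ contain the indicators of the sets in $\mathcal A$, and every $|g-e|$ with $g\in H_0$ and $e$ an elementary probe with the same number of arguments.

Let $C$ bound the divergences. For a probe $h$ with $m$ arguments and $t>0$, the Donsker–Varadhan inequality gives
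$$P_i[h]\le\frac{mC+\log\sigma_i^m(\exp(th))}{t}\le\frac{mC}{t}+\frac{\exp(t)}{t}\,\sigma_i[h].\tag{4}$$

Pass to a subsequence along which $Q(A)=\lim_iP_i(A)$ exists for all $A\in\mathcal A$. By (4), $Q(A)\le(C+\exp(t)\sigma(A))/t$ for every $t>0$. Thus the finitely additive $Q$ is continuous at $\emptyset$, and it extends to a probability measure. Clearly $P_i[e]\to Q[e]$ for elementary $e$.

Now take $g\in H_0$ with $m$ arguments, and $\varepsilon>0$. Choose $t$ with $mC/t<\varepsilon$. Elementary probes are dense among probes in $L^1(\sigma^m+Q^m)$, so we can choose $e$ with
$$Q[|g-e|]<\varepsilon,\qquad \frac{\exp(t)}t\,\sigma[|g-e|]<\varepsilon .$$
Since $|g-e|\in H$, (4) gives $\limsup_iP_i[|g-e|]\le2\varepsilon$. Hence $\limsup_i|P_i[g]-Q[g]|\le3\varepsilon$. ∎

As a special case, we obtain a version of the tensorization lemma of Sutherland (2026, Lemma 4.2).

**Corollary 4.3.** *If $P_i\to Q$ setwise, and the $P_i$ have uniformly bounded densities with respect to one probability measure $\sigma$, then $P_i[h]\to Q[h]$ for every probe $h$.*

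*Proof.* Apply Lemma 4.2 to any subsequence, with $\sigma_i=\sigma$ and with $H_0$ consisting of $h$ and the indicators of a countable generating algebra. The limit can only be $Q$. ∎

Fix countable generating algebras $\mathcal B$ on $\mathcal Y$ and $\mathcal C$ on $\mathcal Z$. Let $\mathcal D$ be the algebra on $\mathcal X\times\mathcal Z$ generated by the sets $A_j\times C$ with $C\in\mathcal C$.

**Lemma 4.4** (Limits of tilted laws). *For every $\psi$, there is a countable set $H$ of probes on $\mathcal X\times\mathcal Z$, containing $1_D$ for all $D\in\mathcal D$, with the following property. If $\mu_i\to_H\mu$ and $|u_i|\le1$, then there is a $u$ with $|u|\le1$ such that, along a subsequence,*
$$S_{\mu_i,u_i}^n\psi_n\to S_{\mu,u}^n\psi_n\quad\text{for all }n,\qquad\int_Du_i\,d\mu_i\to\int_Du\,d\mu\quad\text{for all }D\in\mathcal D .$$

*Proof.* Apply Lemma 4.2 to the tests $\psi_n$ together with the indicators of $D\times B$, for $D\in\mathcal D$ and $B\in\mathcal B$. In each resulting probe, integrate out all the $y$ arguments against $\lambda$. Let $H$ consist of the probes so obtained and the indicators $1_D$.

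Suppose $\mu_i\to_H\mu$. Then Lemma 4.2 applies with $\sigma_i=\mu_i\otimes\lambda$ and $P_i=S_{\mu_i,u_i}$, since the divergences are at most $\log2$. Let $Q$ be the limit it provides.

Pass to a further subsequence along which $\tau(D)=\lim_i\int_Du_i\,d\mu_i$ exists for all $D\in\mathcal D$. Then $\tau$ is finitely additive and $|\tau(D)|\le\mu(D)$. It therefore defines a functional of norm at most one on $L^1(\mu)$, so $\tau(D)=\int_Du\,d\mu$ for some $|u|\le1$. Finally,
$$Q(D\times B)=\mu(D)\lambda(B)+\tau(D)\int_Ba\,d\lambda=S_{\mu,u}(D\times B),$$
so $Q=S_{\mu,u}$. ∎

## 5 Proof of the main theorem

The main step extracts the pieces of Definition 3.2 from a test.

**Proposition 5.1.** *Let $\rho=\rho(\psi,\mathcal Q^\circ(\mathcal M))$. If $\limsup_nP^n\psi_n<\rho$ for every $P\in\mathcal P^\circ(\mathcal M)$, then $R$ is piecewise continuous on $\mathcal M$. If $\limsup_n\sup_{P\in\mathcal P^\circ(\mathcal M)}P^n\psi_n<\rho$, then $R$ is probe-continuous on $\mathcal M$.*

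*Proof.* *A family of nulls.* Let $\mathbb K=[-1,1]^{\mathbb N}$, a compact metrizable space. For $c\in\mathbb K$ and $\mu\in\mathcal M$, put
$$\varphi_c=\sum_j2^{-j}c_j1_{A_j},\qquad u_{\mu,c}(z)=\mathbb E_\mu[\varphi_c(X)\mid Z=z],\qquad P_{\mu,c}=S_{\mu,u_{\mu,c}} .$$
Each $P_{\mu,c}$ lies in $\mathcal P^\circ(\mathcal M)$, and $c\mapsto P_{\mu,c}$ is continuous in total variation.

*The pieces.* Let $O$ range over a countable base of nonempty open subsets of $\mathbb K$, including $\mathbb K$ itself. Define
$$\mathcal M_{k,O}=\{\mu\in\mathcal M:\ P_{\mu,c}^n\psi_n\le\rho-1/k\ \text{ for all }n\ge k\text{ and }c\in O\}.$$
Fix $\mu$. The sets $\{c:P^n_{\mu,c}\psi_n\le\rho-1/k\text{ for all }n\ge k\}$ are closed, and by hypothesis they cover $\mathbb K$ as $k$ varies. By Baire's theorem, one of them has nonempty interior. Hence the countably many sets $\mathcal M_{k,O}$ cover $\mathcal M$. Under the uniform hypothesis, $\mathcal M=\mathcal M_{k,\mathbb K}$ for a single $k$.

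It remains to verify (2), using the $H$ of Lemma 4.4. So suppose that $\mu_i\in\mathcal M_{k,O}$, $\mu\in\mathcal M$, and $\mu_i\to_H\mu$.

*Identifying the limit.* Fix $c\in O$ and write $u_i=u_{\mu_i,c}$. Starting from any subsequence, Lemma 4.4 gives a further subsequence and a limit $u$. Then $S_{\mu,u}^n\psi_n\le\rho-1/k$ for all $n\ge k$. By the definition of $\rho$, the law $S_{\mu,u}$ is not in $\mathcal Q^\circ(\mathcal M)$. Thus we may take $u$ to be a function of $z$.

The function $\varphi_c$ is a uniform limit of linear combinations of the $1_{A_j}$. So, for $C\in\mathcal C$,
$$\int_{\mathcal X\times C}u\,d\mu=\lim_i\int_{\mathcal X\times C}u_i\,d\mu_i=\lim_i\int_{\mathcal X\times C}\varphi_c\,d\mu_i=\int_{\mathcal X\times C}\varphi_c\,d\mu .$$
Therefore $u=u_{\mu,c}$ almost everywhere. The same uniform approximation gives
$$\int u_i^2\,d\mu_i=\int\varphi_cu_i\,d\mu_i\longrightarrow\int\varphi_cu\,d\mu=\int u_{\mu,c}^2\,d\mu .$$
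Write $q_\mu(c)=\int u_{\mu,c}^2\,d\mu$. Since the initial subsequence was arbitrary, $q_{\mu_i}(c)\to q_\mu(c)$ for every $c\in O$.

*Recovering $R$.* Choose $c\in O$ with all coordinates in $(-1,1)$, and let $e_j$ be the $j$th coordinate vector. For each $j$, we have $c\pm te_j\in O$ for some $t>0$, and
$$q_\mu(c+te_j)+q_\mu(c-te_j)-2q_\mu(c)=2t^24^{-j}\int(f_j^\mu)^2\,d\mu .$$
Hence $\int(f_j^{\mu_i})^2d\mu_i\to\int(f_j^\mu)^2d\mu$ for every $j$. Since
$$R(\mu)=\sum_j2^{-j}\Big(\mu(X\in A_j)-\int(f_j^\mu)^2\,d\mu\Big),$$
dominated convergence gives $R(\mu_i)\to R(\mu)$. ∎

*Proof of Theorem 3.3.* Proposition 5.1 shows that (i) implies (v), and its contrapositive is the final assertion. Lemma 4.1 shows that (v) implies (iv). Given (iv), the bound $\hat L_n=\hat F_n-\hat r_n$ satisfies (iii). It also gives (ii), by Proposition 2.2, Lemma 2.1 and the Borel–Cantelli lemma. Given (iii), the test of Proposition 2.2 has pointwise level $\alpha$ and power tending to one, so (i) holds. Finally, (ii) implies (i) with $\alpha=0$. ∎

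*Proof of Theorem 3.4.* Proposition 5.1 shows that (i) implies (iv), and Lemma 4.1 that (iv) implies (iii). Given (iii), use Proposition 2.2 with error probability $\alpha/2$ for each of the two bounds to obtain (ii). Clearly (ii) implies (i). ∎

## 6 Models closed under mixing

Many models are closed under countable mixtures, including all densities bounded by a given constant and all laws with discrete $Z$. In such models, weakening the level requirement gains nothing.

**Theorem 6.1.** *If $\mathcal M$ is closed under countable mixtures, then the conditions of Theorems 3.3 and 3.4 are all equivalent.*

*Proof.* It suffices to show that if $R$ is piecewise continuous, then it is probe-continuous.

*Closing the pieces.* The convergence $\to_H$ is given by the pseudometric $d_H(\mu,\mu')=\sum_l2^{-l}|\mu[h_l]-\mu'[h_l]|$. Property (2) survives replacing $\mathcal M_k$ by its $d_H$-closure in $\mathcal M$. Indeed, by (2), each $\mu_i$ in the closure has a $\mu_i'\in\mathcal M_k$ with $d_H(\mu_i,\mu_i')<1/i$ and $|R(\mu_i)-R(\mu_i')|<1/i$. We may thus assume that the pieces are $d_H$-closed in $\mathcal M$, and hence closed in $\mathcal M$ for total variation.

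*One piece contains a diluted copy of the model.* The countably supported probability vectors indexed by $\mathcal M$ form a complete metric space under the $\ell^1$ distance. Taking the corresponding mixture maps this space into $\mathcal M$, continuously for total variation. By Baire's theorem, the preimage of some $\mathcal M_k$ contains a ball. Let $\mu^0$ be the mixture at its centre. Then, for some $w_0\in(0,1)$,
$$\mu^w:=(1-w)\mu^0+w\mu\in\mathcal M_k\qquad\text{for all }\mu\in\mathcal M\text{ and }w\le w_0 .$$

Let $H'$ consist of the probes obtained from those in $H$ by integrating some of their arguments against $\mu^0$. If $\mu_i\to_{H'}\mu$ in $\mathcal M$, expanding the product measures shows that $\mu_i^w\to_H\mu^w$. Hence $R(\mu_i^w)\to R(\mu^w)$ for $0<w\le w_0$.

*Undoing the dilution.* Let $p^0$ and $p$ be the densities of $\mu^0_Z$ and $\mu_Z$ with respect to $\xi=\mu^0_Z+\mu_Z$, so that $p^0+p=1$. Put
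$$p_w=(1-w)p^0+wp,\qquad p_{w,j}=(1-w)p^0f_j^{\mu^0}+wpf_j^\mu .$$
Then
$$R(\mu^w)=\sum_j2^{-j}\int\Big(p_{w,j}-\frac{p_{w,j}^2}{p_w}\Big)\,d\xi .$$
For complex $w$ with $0<\operatorname{Re}w<1$, we have $|p_w|\ge\min\{\operatorname{Re}w,1-\operatorname{Re}w\}$ and $|p_{w,j}|\le1+|w|$. The right-hand side is therefore holomorphic on this strip, and locally bounded uniformly in $\mu$.

By Vitali's convergence theorem, $R(\mu_i^w)\to R(\mu^w)$ for every $w\in(0,1)$. Since $|R(\mu^w)-R(\mu)|\le1-w$ for every $\mu$, letting $w\nearrow1$ gives $R(\mu_i)\to R(\mu)$. ∎

We can now say exactly how much smoothness is needed. Fix laws $\nu$ on $\mathcal Z$ and $\lambda_X$ on $\mathcal X$, and a measurable $b:\mathcal X\to[-1,1]$ with $\lambda_Xb=0<\lambda_Xb^2$. For $|f|\le1$, let
$$\mu_f(dx,dz)=\big(1+f(z)b(x)\big)\,\lambda_X(dx)\,\nu(dz).$$
With $\lambda_X$ uniform on $\{-1,1\}$ and $b(x)=x$, this is binary regression with $\mathbb E[X\mid Z]=f(Z)$.

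**Corollary 6.2.** *Let $\mathbb B$ be a Banach space of measurable functions on $\mathcal Z$ with $\sup|f|\le\|f\|_{\mathbb B}$. The model $\{\mu_f:f\in\mathbb B,\ \sup|f|\le1\}$ satisfies the conditions of Theorem 3.3 if and only if the unit ball of $\mathbb B$ is totally bounded in $L^2(\nu)$.*

*Proof.* We have $f_j^{\mu_f}=\lambda_X(A_j)+f\int_{A_j}b\,d\lambda_X$. Therefore $R(\mu_f)=\gamma_0+\gamma_1\nu f-\gamma_2\nu f^2$ for constants $\gamma_0,\gamma_1,\gamma_2$ with $\gamma_2>0$.

Suppose the ball is totally bounded. Use the pieces $\{\|f\|_{\mathbb B}\le k\}$ and the probes $\frac12(1+b(x))1_C(z)$ for $C\in\mathcal C$. Convergence of these probes is weak convergence of $f$ in $L^2(\nu)$. Along a sequence in one piece, it implies norm convergence. Thus (2) holds.

Suppose instead that the ball is not totally bounded. It then contains a sequence $(g_i)$ that is $\delta$-separated in $L^2(\nu)$ for some $\delta>0$, and we may assume that this sequence converges weakly. The functions $f_i=(g_{2i}-g_{2i+1})/2$ lie in the ball, converge weakly to zero, and have $\nu f_i^2\ge\delta^2/4$. By Corollary 4.3, $\mu_{f_i}[h]\to\mu_0[h]$ for every probe $h$, while $R(\mu_{f_i})\not\to R(\mu_0)$.

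Thus $R$ is not probe-continuous on the submodel $\{\mu_f:\|f\|_{\mathbb B}\le1\}$. This submodel is closed under countable mixtures, since $\mathbb B$ is complete. By Theorem 6.1, $R$ is not piecewise continuous there, and hence not on the full model. ∎

For $Z$ uniform on $[0,1]$, continuity of $f$ is therefore not enough. Any fixed modulus of continuity, holding up to an unknown constant, is enough, and so is bounded variation. Taking $\mathbb B$ to be all bounded measurable functions shows that knowing the law of $Z$ does not suffice unless that law is discrete.

Compactness is not necessary for general models, however. On any model where $R$ is constant, Theorem 3.4 gives a strongly consistent test with finite-sample level, no matter how rough the regression functions are.

*Proof of Theorem 1.1.* Choose a bounded box $G$ with closure in $(-M,M)^s$, and $\eta\in(0,1]$ with $(1+\eta)^2/\operatorname{vol}(G)\le L$. Let $\lambda_X,\lambda,\nu$ be uniform on the three factors of $G$, and choose $|a|,|b|\le\eta$. Take $\mathbb B$ to be the bounded continuous functions. By Corollary 6.2, the final assertion of Theorem 3.3 applies. Every tilted law over this model has density at most $L$, so $\mathcal P^\circ\subseteq\mathcal P_{M,L}$ and $\mathcal Q^\circ\subseteq\mathcal Q_{M,L}$. ∎

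## 7 An analytic witness

The null in Theorem 7.2 of Sutherland (2026) is continuous, and smooth away from a hyperplane. On an unbounded domain we can do much better.

Let $\gamma$ be the standard Gaussian density on $\mathbb R^s$. Let $\mathbb F$ be the set of entire functions mapping $\mathbb R$ into $[-\frac12,\frac12]$. For $f\in\mathbb F$ and $v:\mathbb R\to[0,\frac14]$, let $P_{f,v}$ have density
$$\gamma(x,y,z)\Big[\big(1+f(z^{(1)})\sin x^{(1)}\big)\big(1+f(z^{(1)})\sin y^{(1)}\big)+v(z^{(1)})\sin x^{(1)}\sin y^{(1)}\Big].$$
This law is a null exactly when $v=0$ almost everywhere. The nulls $P_{f,0}$ have entire densities, and $Z$ is standard Gaussian. Let $\mathcal Q_{\rm sm}$ be the alternatives $P_{f,v}$ with $v\in C_c^\infty(\mathbb R)$ and $v\not\equiv0$.

**Theorem 7.1.** *For every $\psi$, some $f\in\mathbb F$ has $\limsup_nP_{f,0}^n\psi_n\ge\rho(\psi,\mathcal Q_{\rm sm})$.*

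*Proof.* Write $\rho=\rho(\psi,\mathcal Q_{\rm sm})$ and suppose the claim fails. Under locally uniform convergence on $\mathbb C$, the space $\mathbb F$ is completely metrizable, and $f\mapsto P_{f,0}$ is continuous in total variation. Baire's theorem gives an integer $k$ and a nonempty open $O\subseteq\mathbb F$ such that
$$P_{f,0}^n\psi_n\le\rho-1/k\qquad\text{for all }f\in O\text{ and }n\ge k .$$

By shrinking an element of $O$ slightly, we find $f\in O$ with $\sup_{\mathbb R}|f|<\frac12$. There are then $r\ge1$ and $\varepsilon\in(0,\frac12]$ such that $f+g\in O$ whenever $g$ is entire, real on $\mathbb R$, and bounded by $\varepsilon$ on $\mathbb R\cup\{|\zeta|\le r\}$.

Choose a nonzero $\chi\in C_c^\infty((3r,\infty))$ with $0\le\chi\le\varepsilon$, and define the entire functions
$$g_m(\zeta)=\sin(m\zeta)\sqrt{m/\pi}\int\chi(t)\exp\big(-m(\zeta-t)^2\big)\,dt .$$
On $\mathbb R$ we have $|g_m|\le\varepsilon$. For $|\zeta|\le r$ and $t\ge3r$, we have $|\sin(m\zeta)|\le\exp(mr)$ and $\operatorname{Re}\big((\zeta-t)^2\big)\ge3r^2$. Hence $g_m\to0$ uniformly on the disc, and $f+g_m\in O$ for large $m$.

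On $\mathbb R$, $g_m(t)-\chi(t)\sin(mt)\to0$ uniformly. By the Riemann–Lebesgue lemma, $g_m\to0$ and $g_m^2\to\chi^2/2$ weak-$*$ in $L^\infty(\mathbb R)$. Expanding the density shows that $P_{f+g_m,0}\to Q:=P_{f,\chi^2/2}$ setwise. By Corollary 4.3, $Q^n\psi_n\le\rho-1/k$ for all $n\ge k$. This is impossible, since $Q\in\mathcal Q_{\rm sm}$. ∎

## 8 Diluting every alternative

To prove Theorem 1.3, we need a local form of the Shah–Peters theorem, in which the approximating nulls stay near a prescribed null. The proof uses the birthday argument found in Neykov et al. (2021) and Kim et al. (2022).

**Lemma 8.1** (Local domination). *Let $P\in\mathcal P_G$, $Q\in\mathcal E_G$, $w\in(0,1)$, and $S=(1-w)P+wQ$. For every test $\psi_n$,*
$$S^n\psi_n\le\sup\{(P')^n\psi_n:\ P'\in\mathcal P_G,\ \|P'-P\|_{\rm TV}\le3w\}.$$

*Proof.* The left-hand side is continuous in $Q$ for total variation. We may therefore assume that $Q$ is a finite mixture of uniform laws on boxes in $G$. The conditional law of $(X,Y)$ given $Z=z$ under $S$ then has the form
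$$\sum_{l=0}^J\pi_l(z)\kappa_l(z).$$
Here $\pi(z)$ is a probability vector, each $\kappa_l(z)$ is an absolutely continuous product law, $\kappa_0$ is the conditional law under $P$, and $\int\pi_0\,dS_Z=1-w$.

Partition the $Z$ space into $m$ cells of $S_Z$-measure $1/m$, and draw an independent uniform variable $U_i$ on $[0,1)$ for each cell. For $z$ in cell $i$, let $l_U(z)$ be the index $l$ with
$$\pi_0(z)+\dots+\pi_{l-1}(z)\le U_i<\pi_0(z)+\dots+\pi_l(z).$$
Let $P_U\in\mathcal P_G$ have $Z$ marginal $S_Z$ and conditional law $\kappa_{l_U(z)}(z)$.

Given $Z_1,\dots,Z_n$ in distinct cells, the labels $l_U(Z_t)$ are independent with laws $\pi(Z_t)$. Hence
$$\big|\mathbb E\,P_U^n\psi_n-S^n\psi_n\big|\le\binom n2\Big/m .$$
Moreover,
$$\|P_U-P\|_{\rm TV}\le\|S_Z-P_Z\|_{\rm TV}+S_Z(l_U\ne0)\le w+S_Z(l_U\ne0).$$
The last term has mean $w$ and is a sum of $m$ independent variables in $[0,1/m]$. By Chebyshev's inequality, it exceeds $2w$ with probability at most $1/(4mw^2)$. Thus $S^n\psi_n$ is at most the stated supremum plus $\binom n2/m+1/(4mw^2)$. Let $m\to\infty$. ∎

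*Proof of Theorem 1.3.* The space $\mathcal P_G$ is closed in $\mathcal E_G$ by Section 2, so it is complete. For rational $t$ and $k\ge1$, the set
$$F_{t,k}=\{P\in\mathcal P_G:\ P^n\psi_n\le t\text{ for all }n\ge k\}$$
is closed, so its boundary is nowhere dense. Let $P$ lie outside all of these countably many boundaries. Such $P$ form a comeagre set.

Take a rational $t>\limsup_nP^n\psi_n$. Then $P\in F_{t,k}$ for some $k$, and $P$ is an interior point of that set. For all sufficiently small $w$, Lemma 8.1 gives
$$\big((1-w)P+wQ\big)^n\psi_n\le t\qquad\text{for all }n\ge k\text{ and }Q\in\mathcal E_G .$$
This proves one inequality, and taking $Q=P$ proves the other. ∎

These contaminations always include alternatives. If $Q\ne Q'$ have the same $(X,Z)$ and $(Y,Z)$ marginals, then so do the two contaminated laws, and at most one of them can be a null.

## 9 Assumptions on both marginals

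For a law $P$ on $\mathcal V$, let $\Pi P$ be the unique null with the same $(X,Z)$ and $(Y,Z)$ marginals as $P$. Any assumption on this pair of marginals amounts to a class $\mathcal P$ of nulls. The corresponding set of laws is $\mathcal E=\{P:\Pi P\in\mathcal P\}$, and the alternatives are $\mathcal Q=\mathcal E\setminus\mathcal P$.

Enumerate as $D_1,D_2,\dots$ the algebra generated by the sets $A_j\times B\times C$, with $B\in\mathcal B$ and $C\in\mathcal C$. Put $\theta(P)=(P(D_l))_l$, a point of $[0,1]^{\mathbb N}$ with the metric $d(\theta,\theta')=\sum_l2^{-l}|\theta_l-\theta_l'|$. Let $F(P)=\theta(\Pi P)$.

**Theorem 9.1.** *Suppose that, under each $P\in\mathcal P$, at least one of the mutual informations $I(X;Z)$ and $I(Y;Z)$ is finite. If $F$ is certifiable on $\mathcal E$, there is a strongly consistent test of $\mathcal P$ against $\mathcal Q$. Otherwise, for every $\psi$, some $P_*\in\mathcal P$ has $\limsup_nP_*^n\psi_n\ge\rho(\psi,\mathcal Q)$.*

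The hypothesis holds whenever $X$ or $Y$ takes finitely many values. It also holds for bounded densities with bounded support.

*Proof.* The map $\theta$ is probe-continuous, so it is certifiable over all laws by Lemma 4.1. If $F$ is also certifiable, reject when the two centres are farther apart than the sum of the two radii. Since $\theta(P)=F(P)$ exactly at nulls, this test is strongly consistent.

Conversely, write $\rho=\rho(\psi,\mathcal Q)$ and suppose that $\limsup_nP^n\psi_n<\rho$ for every $P\in\mathcal P$. We show that $F$ is piecewise continuous. The sets
$$\mathcal E_k=\{P\in\mathcal E:\ I_P(Y;Z)\le k,\ \ (\Pi P)^n\psi_n\le\rho-1/k\text{ for all }n\ge k\},$$
together with their counterparts for $I_P(X;Z)$, cover $\mathcal E$. By symmetry, it suffices to find probes that work for the sets $\mathcal E_k$.

Put $\sigma_P=P_{XZ}\otimes P_Y$, so that $\mathrm{KL}(\Pi P\|\sigma_P)=I_P(Y;Z)$. Apply Lemma 4.2 to the $\psi_n$ and the $1_{D_l}$. For each resulting probe $h$, the quantity $\sigma_P[h]$ equals $P[h']$ for a probe $h'$ with twice as many arguments. Let $H$ consist of these $h'$ and the $1_{D_l}$.

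Suppose $P_i\in\mathcal E_k$, $P\in\mathcal E$, and $P_i\to_HP$. By Lemma 4.2, every subsequence has a further subsequence along which $\Pi P_i$ converges to some law $Q$, both on the tests $\psi_n$ and on the sets $D_l$. The $(X,Z)$ and $(Y,Z)$ marginals of $Q$ are those of $P$, so $Q\in\mathcal E$. Also $\limsup_nQ^n\psi_n<\rho$, so $Q$ is a null. Hence $Q=\Pi P$, and $F(P_i)\to F(P)$. Lemma 4.1 completes the proof. ∎

Theorem 3.3 required no hypothesis, and one might expect the same here. That expectation is false.

**Proposition 9.2.** *There is a class $\mathcal P$ which has a strongly consistent test against $\mathcal Q$, although $F$ is not certifiable on $\mathcal E$.*

*Proof.* *The class.* Let $\mathcal X=\mathcal Y=\mathbb R/\mathbb Z$. Let $Z=(K,T)$, where $\Pr(K=k)=2^{-k}$ for $k\ge1$ and $T$ is an independent uniform variable on $[0,1)$. Use the algebras generated by half-open arcs and intervals with rational endpoints, and by the values of $K$.

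For an integer $m\ge10$, a kernel $\kappa$ has *type $m$* if there are $\xi_0,\dots,\xi_{m-1}\in\mathbb R/\mathbb Z$ such that $\kappa(t)$ is uniform on $\{\xi_i,\xi_i+1/m\}$ for $t$ in the cell $[i/m,(i+1)/m)$. It has *type $\infty$* if $\kappa(t)$ is uniform on the circle for every $t$, in which case there is a single cell. Let $\mathcal P$ consist of the laws under which, given $Z=(k,t)$, the variables $X$ and $Y$ are i.i.d. from $\kappa_k(t)$, where each $\kappa_k$ has some type.

*A test exists.* Let $H$ contain the indicators of the $D_l$ and of the events
$$W_{k,m}=\big\{K=k,\ X-Y\in\{\pm1/l:l\ge m\}\big\}.$$
Suppose $P_i\in\mathcal P$ and $P_i\to_HQ$. Fix $k$. Along a subsequence, the type of $\kappa_k$ under $P_i$ is either constant, or finite and tending to infinity. In the second case $Q(W_{k,m})=2^{-k-1}$ for every $m\ge10$, which is impossible because $W_{k,m}\searrow\emptyset$ as $m\to\infty$.

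So the type is constant. Given $K=k$ and the cell of $T$, the variables $X,Y,T$ are then mutually independent under each $P_i$. This is a set of identities among probabilities of the sets $D_l$, so it passes to $Q$. As $k$ was arbitrary, $Q$ is a null.

Now reject when the set $N_n$ of (3), formed within $\mathcal E$, misses $\mathcal P$. Under a null this almost surely happens only finitely often. Under an alternative it almost surely happens eventually, since no alternative is an $H$-limit of nulls.

*$F$ is not certifiable.* Consider the laws in $\mathcal E$ with $X=Y\sim\kappa_K(T)$. Split the circle into ten equal arcs, and let $D$ be the event that $X$ and $Y$ lie in equal or adjacent arcs. Then $\Pi P(D\mid K=k)$ is $1$ if $\kappa_k$ has finite type, and $3/10$ if it has type $\infty$. Thus there is $\delta_k>0$ such that $d(F(P),F(P'))\ge\delta_k$ whenever $\kappa_k$ has type $\infty$ under $P$ and finite type under $P'$.

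Suppose $(\hat F_n,\hat r_n)$ certify $F$. We diagonalize as in Sutherland (2026, Section 6). Let $P_0$ have type $\infty$ for every $k$, and put $k_0=n_0=0$. At stage $j$, choose $k_j>k_{j-1}$ with $n_{j-1}2^{1-k_j}\le1/8$. Then choose $n_j>n_{j-1}$ so that the event
$$E_j=\big\{\hat r_{n_j}<\delta_{k_j}/2,\ \ d(\hat F_{n_j},F(P_{j-1}))<\delta_{k_j}/2\big\}$$
has probability at least $7/8$ under $P_{j-1}$.

Replace $\kappa_{k_j}$ by a kernel of type $m$, with the $\xi_i$ independent and uniform. Averaged over $\xi$, this changes the law of $n_j$ observations by at most $\binom{n_j}2/m$ in total variation. Hence some $m$ and $\xi$ give a law $P_j$ under which $E_j$ has probability at least $3/4$.

Let $P_*\in\mathcal E$ incorporate all of these replacements. It differs from $P_j$ only on $\{K\ge k_{j+1}\}$, so $E_j$ has probability at least $5/8$ under $P_*$. On $E_j$,
$$d(\hat F_{n_j},F(P_*))>\delta_{k_j}/2>\hat r_{n_j}.$$
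This holds for every $j$, which contradicts almost sure eventual coverage under $P_*$. ∎

We do not know what should replace certifiability of $F$ for two-sided models in which both mutual informations may be infinite.
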